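\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\FQ}{\mathbb{F}_Q}
\newcommand{\Fr}{\mathbb{F}_r}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}

\begin{document}

\title{The Classification of Cyclic Codes with Niho Exponents and at Most Four Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Feng and Ge found three classes of cyclic codes with Niho exponents that have three or four nonzero weights. We determine all cyclic codes of length $p^{2m}-1$ with Niho exponents that have at most four nonzero weights and are not repetitions of a shorter code. The prime $p$, the integer $m$ and the number of nonzeros are arbitrary. As a consequence, we prove the conjecture of Dobbertin, Felke, Helleseth and Rosendahl that their list of binary Niho-type decimations with four-valued cross correlation is complete. The main step is a characterization of the semilinear permutations of a projective line of even order, which we obtain by polynomial interpolation and repeated extraction of square roots.
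\end{abstract}

\section{Introduction}\label{sec1}

The weights of a cyclic code are values of exponential sums, and its weight distribution is usually out of reach. The situation is better when only a few weights occur, because their frequencies then follow from low power moments. Many classes of few-weight cyclic codes have been found in this way. Much less is known about whether the resulting lists are complete. This paper answers that question for Niho exponents and up to four weights.

Let $p$ be a prime, $n=2m$, $Q=p^m$ and $q=p^n$. A \emph{Niho exponent} is an integer $d=s(Q-1)+1$; the name refers to Niho's work on the cross correlation of $m$-sequences \cite{Niho}. Two such exponents are \emph{equivalent} if they lie in the same $p$-cyclotomic coset modulo $q-1$. In terms of their parameters, this means $s'\equiv s$ or $s'\equiv 1-s \pmod{Q+1}$. For pairwise inequivalent Niho exponents $d_i=s_i(Q-1)+1$, $1\le i\le t$, let $\cC$ be the dual of the $p$-ary cyclic code of length $q-1$ with zeros $\theta^{d_1},\ldots,\theta^{d_t}$, where $\theta$ is a primitive element of $\Fq$. Put $l=(d_1,\ldots,d_t,q-1)$. Then $\cC$ is the $l$-fold repetition of a code of length $(q-1)/l$, and we call it \emph{nondegenerate} if $l=1$. A nondegenerate code with $t=1$ has a single nonzero weight, so we assume $t\ge2$.

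Charpin \cite{C} showed that $\cC$ has at least four nonzero weights when $p=t=2$ and both exponents are coprime to $q-1$. Li, Feng and Ge \cite{LFG} allowed exponents that are not coprime to $q-1$. They computed the weight distributions of a binary three-weight class, a binary four-weight class and a nonbinary four-weight class. Later work treats classes with arbitrarily many nonzeros \cite{XL,XLZD} and particular exponents with more weights, see for instance \cite{XY}.

The completeness problem has mostly been studied in the language of sequences. Dobbertin, Felke, Helleseth and Rosendahl \cite{DFHR} proved that a binary $m$-sequence and its decimation by $s(2^m-1)+1$ have four-valued cross correlation if
\begin{equation}\label{eqDFHR}
s\equiv 2^k(2^k\pm1)^{-1} \pmod{2^m+1},\qquad v_2(k)<v_2(m),
\end{equation}
where $v_2$ is the $2$-adic valuation. They conjectured that no other binary Niho-type decimation is four-valued; this is Open Problem~3 in the survey \cite{HL}. Ranto and Rosendahl \cite{RR} determined which four values can occur. In the binary case the largest value is $2^mr-1$, where $r$ is a power of $2$. The case $r=2$ corresponds to arcs in $\PG(3,2^m)$, and the exponents giving such arcs were determined by Chen, Huang and Wu \cite{CHW} from a theorem of Casse and Glynn \cite{CG}. For odd $p$ only $r=2$ occurs, and Cui and Luo \cite{CL} have recently classified the four-valued Niho-type decimations. As far as we know, the binary case with $r\ge4$ has remained open.

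We prove that a nondegenerate code $\cC$ with $t\ge2$ has at most four nonzero weights if and only if $t=2$ and the integers
\[
A=s_1+s_2-1,\qquad B=s_2-s_1
\]
satisfy, modulo $Q+1$,
\[
\begin{cases}
A\equiv 2^kB \text{ for some } k\ge0 & \text{if } p=2 \quad\text{(Theorem~\ref{thmbinary})},\\
A\equiv\pm2B \text{ or } B\equiv\pm2A & \text{if $p$ is odd}\quad\text{(Theorem~\ref{thmpary})}.
\end{cases}
\]
Thus the three classes of \cite{LFG}, with the restrictions on $k$ in the second class removed, contain all such codes. The conjecture of \cite{DFHR} follows (Theorem~\ref{thmconj}). The sufficiency of these congruences and the resulting distributions are essentially known \cite{DFHR,LFG}, and we include short proofs. Our contribution is the converse, above all for $p=2$ and $r\ge4$. It rests on Theorem~\ref{thmperm}, which characterizes semilinear maps among all permutations of $\PG(1,2^m)$ and does not use cyclicity.

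Section~\ref{sec2} translates weights into intersection numbers of a set of $Q+1$ points in a projective space. Section~\ref{sec3} treats binary codes and the cross correlation conjecture, and Section~\ref{sec4} treats nonbinary codes. Section~\ref{sec5} contains concluding remarks. The key lemma on plane point sets is proved in the Appendix.

\section{Preliminaries}\label{sec2}

After fixing notation, we restate the theorems of Delsarte and Niho geometrically. We then derive first restrictions on a code with four weights and recall the classification of arcs.

\subsection{Notations}

We keep the notation of Section~\ref{sec1}. Except in Remark~\ref{remdeg}, the code $\cC$ is nondegenerate and $t\ge2$. For $x\in\Fq$ we write $\bar x=x^Q$, and $S=\{u\in\Fq \mid u\bar u=1\}$ is the cyclic group of order $Q+1$. The absolute traces of $\Fq$ and $\FQ$ are $\Tr_n$ and $\Tr_m$.

The cyclotomic coset of $d_i$ has size $2m$, unless $2s_i\equiv1\pmod{Q+1}$, in which case it has size $m$. The exception requires $p=2$ and occurs for at most one $i$. Hence $\dim\cC=\delta m$ with $\delta\in\{2t-1,2t\}$.

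When $t=2$, we put $g_1=(A,Q+1)$ and $g_2=(B,Q+1)$. Both are smaller than $Q+1$ because $d_1$ and $d_2$ are inequivalent. Moreover,
\begin{equation}\label{eqAB}
A-B=2s_1-1\equiv-d_1,\qquad A+B=2s_2-1\equiv -d_2 \pmod{Q+1},
\end{equation}
so nondegeneracy gives $(g_1,g_2)=1$.

For a subfield $\Fr$ of $\FQ$, an \emph{$\Fr$-subline} of a projective line over $\FQ$ is an image of $\PG(1,r)$ under a projectivity. Any three distinct points of the line lie in exactly one $\Fr$-subline.

\subsection{Delsarte's Theorem and Niho's Theorem}

By Delsarte's Theorem \cite{Del}, the codewords of $\cC$ are
\[
\bigl(\Tr_n(a_1x^{d_1}+\cdots+a_tx^{d_t})\bigr)_{x\in\Fq^*},\qquad a_1,\ldots,a_t\in\Fq.
\]
The following lemma is a geometric form of Niho's Theorem; compare \cite[Lemmas 1 and 2]{LFG}.

\begin{lemma}\label{lemNiho}
There is a set $\cK$ of $Q+1$ points, indexed by $S$ and spanning $\PG(\delta-1,Q)$, with the following properties.
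\begin{enumerate}
\item[1)] The nonzero codewords correspond to the hyperplanes, with $Q-1$ codewords for each hyperplane. If the hyperplane contains $N$ points of $\cK$, these codewords have weight $(Q-Q/p)(Q+1-N)$.
\item[2)] If $t=2$, the hyperplane of the codeword with coefficients $(a,b)$ contains the point $u\in S$ if and only if
\begin{equation}\label{eqNiho}
\bar bu^{A+B}+\bar au^{A}+au^{B}+b=0.
\end{equation}
If also $\delta=4$, then $\cK$ is projectively equivalent over $\Fq$ to $\{(1,u^B,u^A,u^{A+B})\mid u\in S\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The functions $\lambda(x)=\sum_i(a_ix^{d_i}+\bar a_i\bar x^{d_i})$ from $\Fq^*$ to $\FQ$ form an $\FQ$-space $\Lambda$, and the codewords are the functions $\Tr_m\circ\lambda$. We have $\lambda(yx)=y\lambda(x)$ for $y\in\FQ^*$. So the restriction of $\Tr_m\circ\lambda$ to a coset $x\FQ^*$ is zero if $\lambda(x)=0$, and has weight $Q-Q/p$ otherwise. In particular, $\dim\Lambda=\delta$.

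Evaluation at $x$ is a nonzero linear form on $\Lambda$, and these forms span the dual space. If the evaluation at $x$ is $y$ times that at $x'$, then $x^{d_i}=(yx')^{d_i}$ for all $i$, so $x=yx'$ because $l=1$. Hence the $Q+1$ cosets give distinct points, which we index by $u=x^{1-Q}$. This proves 1). For 2), observe that
\[
(x^{d_2},x^{d_1},\bar x^{d_1},\bar x^{d_2})=xu^{-s_2}(1,u^B,u^A,u^{A+B}).\qedhere
\]
\end{proof}

\subsection{Intersection Numbers}

The values of $N$ that occur in Lemma~\ref{lemNiho} are the \emph{intersection numbers} of $\cK$. There are as many of them as there are nonzero weights. In the next lemma, the case of the empty subspace is a special case of the Bose--Burton theorem \cite{BB}.

\begin{lemma}\label{lemflat}
If $W$ is a proper subspace spanned by points of $\cK$, possibly empty, then $|W\cap\cK|$ is an intersection number. In particular, $0$ and $1$ are intersection numbers, and $\cC$ has at least $\delta$ nonzero weights.
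\end{lemma}
\begin{proof}
The linear forms vanishing on $W$ form a space of dimension $i\ge1$. Each point of $\cK\setminus W$ defines a hyperplane of this space, and we need a form outside all these hyperplanes. If $W$ is nonempty, their union has at most $1+Q(Q^{i-1}-1)<Q^i$ elements. If $W$ is empty, then $i=\delta\ge3$, and we order $\cK$ so that its first three points are independent. Every hyperplane after the first adds at most $Q^{i-1}-Q^{i-2}$ elements to the union, and the third adds fewer. So the union again has fewer than $Q^i$ elements. For the last assertion, take a chain of subspaces spanned by $0,1,\ldots,\delta-1$ independent points of $\cK$.
\end{proof}

Consequently, a code with at most four nonzero weights has $t=2$. The factorization used in the next proof also appears, for $d_1=1$ and odd $p$, in \cite[Lemma 3]{CL}.

\begin{lemma}\label{lemred}
Suppose that $\delta=4$ and that $\cC$ has four nonzero weights. Then the intersection numbers are $0,1,2,r+1$ for some $r$ with $2\le r<Q$. Moreover, either $g_1=g_2=1$, or $\{g_1,g_2\}=\{1,2\}$ and $r=2$.
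\end{lemma}
\begin{proof}
Given $v,w\in S$, choose $b\neq0$ with $b/\bar b=vw$ and put $a=-\bar bv$. Then (\ref{eqNiho}) becomes
\begin{equation}\label{eqfactor}
\bar b(u^A-v)(u^B-w)=0.
\end{equation}
Call this plane $\Pi(v,w)$. The planes of this form are exactly those with $a\bar a=b\bar b$. As $(g_1,g_2)=1$, the two factors have at most one common root in $S$.

If $g_1,g_2>1$, suitable choices of $(v,w)$ give the intersection numbers $g_1$, $g_2$ and $g_1+g_2-1$. Together with $0$ and $1$ these are five distinct numbers. So one of $g_1,g_2$ equals $1$, and by symmetry we may suppose $g_2=1$.

Let $\eta$ generate $S$, so that $\eta^A\ne1$ and $\eta^B\ne1$. The only points of $\cK$ in both $\Pi(1,\eta^B)$ and $\Pi(\eta^A,1)$ are $1$ and $\eta$. Thus the line joining them has exactly two points of $\cK$, and $2$ is an intersection number by Lemma~\ref{lemflat}. Some plane contains at least three points of $\cK$, and none contains all of them. This gives the first assertion. Finally, $\Pi(1,1)$ and $\Pi(1,\eta^B)$ contain $g_1$ and $g_1+1$ points of $\cK$. If $g_1>1$, this forces $g_1=r=2$.
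\end{proof}

\begin{lemma}\label{lemdist}
Suppose that $\delta=4$ and that all intersection numbers lie in $\{0,1,2,r+1\}$, where $r\ge2$. Then the weight distribution of $\cC$ is given by Table~\ref{table1}.
\end{lemma}
\begin{proof}
No three points of $\cK$ are collinear. Otherwise, by Lemma~\ref{lemflat}, their line and a plane spanned by it and a further point would give two intersection numbers greater than $2$. Let $M_i$ be the number of planes with $i$ points of $\cK$. Counting the planes through $j$ points of $\cK$ gives
\[
\sum_i\binom ijM_i=\binom{Q+1}{j}\frac{Q^{4-j}-1}{Q-1},\qquad j=0,1,2,3.
\]
This triangular system determines $M_{r+1},M_2,M_1,M_0$, and the frequencies are $(Q-1)M_i$.
\end{proof}

\begin{table*}
\begin{center}
\renewcommand{\arraystretch}{1.8}
\caption{Weight distribution of the nondegenerate four-weight codes}\label{table1}
\begin{tabular}{|c|c|}
\hline
Weight & Frequency\\ \hline
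$0$ & $1$\\ \hline
$(Q-Q/p)(Q-r)$ & $\frac{(Q^2-1)Q(Q-1)}{r^3-r}$\\ \hline
$(Q-Q/p)(Q-1)$ & $\frac{(Q^2-1)Q((r-2)Q+r)}{2(r-1)}$\\ \hline
$(Q-Q/p)Q$ & $\frac{(Q^2-1)(Q^2-Q+r)}{r}$\\ \hline
$(Q-Q/p)(Q+1)$ & $\frac{(Q^2-1)Q(Q-1)r}{2(r+1)}$\\ \hline
\end{tabular}
\end{center}
\end{table*}

An \emph{arc} of $\PG(3,Q)$ is a set of points no four of which are coplanar. We use the following two classical results only when $r=2$.

\begin{lemma}\label{lemarc}
Let $\cK'$ be an arc of $Q+1$ points in $\PG(3,Q)$.
\begin{enumerate}
\item[1)] (Segre \cite{Seg}) If $Q\ge5$ is odd, then $\cK'$ is projectively equivalent to the twisted cubic $\{(1,x,x^2,x^3)\mid x\in\FQ\}\cup\{(0,0,0,1)\}$.
\item[2)] (Casse and Glynn \cite{CG}) If $Q=2^m\ge8$, then $\cK'$ is projectively equivalent to $\{(1,x,x^{2^k},x^{2^k+1})\mid x\in\FQ\}\cup\{(0,0,0,1)\}$ for some $k$ coprime to $m$.
\end{enumerate}
\end{lemma}

\section{Binary Cyclic Codes With Niho Exponents}\label{sec3}

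In this section $p=2$. We first characterize the semilinear permutations of $\PG(1,Q)$. We then apply the result to the power map $u^B\mapsto u^A$ of $S$, and finally pass from codes to sequences.

\subsection{A Characterization of Semilinear Permutations}

The following lemma is the heart of the paper. Its proof is given in the Appendix and is independent of the other results.

\begin{lemma}\label{lemplane}
Let $r\ge4$ be a power of $2$ and let $Q>r$ be a power of $r$. Put
\[
h=\frac{Q-1}{r-1},\qquad c=\frac{h-1}{r}.
\]
Let $\cP$ be a set of $Q$ points of $\PG(2,Q)$ that meets every line in $0$, $1$ or $r$ points. Then each point of $\cP$ lies on at most $(c-1)/2$ lines $\ell$ such that $\ell\cap\cP$ is not contained in an $\Fr$-subline of $\ell$.
\end{lemma}

\begin{theorem}\label{thmperm}
Let $Q=2^m$ and $r=2^j$ with $1\le j<m$. Let $F$ be a permutation of $\PG(1,Q)$. Suppose that every element of $\PGL(2,Q)$ which agrees with $F$ at three points agrees with $F$ at exactly $r+1$ points. Then $F\in\PGaL(2,Q)$.
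\end{theorem}
\begin{proof}
The hypothesis and the conclusion are unchanged when $F$ is composed with projectivities on either side.

\emph{Case $r\ge4$.} Call the agreement sets of size $r+1$ \emph{blocks}. Since $\PGL(2,Q)$ is sharply $3$-transitive, any three points lie in exactly one block. The blocks through two points partition the other $Q-1$ points. So $r-1$ divides $Q-1$, and $Q$ is a power of $r$. Define $c$ as in Lemma~\ref{lemplane}.

Fix a point $P$ and choose coordinates so that $P=F(P)=\infty$. Let
\[
\Gamma=\{(x,F(x))\mid x\in\FQ\}\subset\FQ^2\subset\PG(2,Q).
\]
Horizontal and vertical lines meet $\Gamma$ once. The other affine lines are the graphs of the projectivities fixing $\infty$, so they meet $\Gamma$ in $0$, $1$ or $r$ points. Projection to the first coordinate identifies the $r$-point intersections with the sets $\beta\setminus\{P\}$, where $\beta$ is a block through $P$. By Lemma~\ref{lemplane}, for each $R\ne P$ there are at most $(c-1)/2$ blocks $\beta$ through $P$ and $R$ for which $\beta\setminus\{P\}$ lies in no $\Fr$-subline.

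The same holds with $P$ and $R$ interchanged. If both $\beta\setminus\{P\}$ and $\beta\setminus\{R\}$ lie in sublines, these sublines share $r-1\ge3$ points, so both are equal to $\beta$. Therefore all but at most $c-1$ of the blocks through $P$ and $R$ are $\Fr$-sublines.

A subline through $\infty$ consists of $\infty$ and an affine $\Fr$-line in $\FQ$, and $F$ agrees with an affine map on each block through $\infty$. Hence, for every $v\in\Gamma$, the affine $\Fr$-lines of $\FQ^2$ that pass through $v$ and are contained in $\Gamma$ cover at least
\[
Q-(r-1)(c-1)=Q-Q/r+r>3Q/4
\]
points of $\Gamma$.

Fix $\lambda\in\Fr\setminus\{0,1\}$. The map $H_v(z)=\lambda z+(1+\lambda)v$ preserves each of these lines, so $|H_v(\Gamma)\cap\Gamma|>3Q/4$. Thus $|H_v(\Gamma)\cap H_{v'}(\Gamma)|>Q/2$ for all $v,v'\in\Gamma$. With $\rho=(1+\lambda)/\lambda$ and $D=\Gamma+\Gamma$, this says
\begin{equation}\label{eqpopular}
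|\Gamma\cap(\Gamma+z)|>Q/2\qquad\text{for all } z\in\rho D.
\end{equation}
In particular $\rho D\subseteq D$, and so $\rho D=D$. A standard small-doubling argument now applies. For $z,z'\in D$ the sets $\Gamma+z$ and $\Gamma+z'$ intersect by (\ref{eqpopular}), so $z+z'\in D$ and $D$ is a group. Since $\sum_z|\Gamma\cap(\Gamma+z)|=Q^2$, we have $Q\le|D|<2Q$. Hence $|D|=Q$ and $\Gamma$ is a coset of $D$. In other words, $x\mapsto F(x)+F(0)$ is additive.

Let $T_P$ be the Sylow $2$-subgroup of $\PGL(2,Q)$ fixing $P$; for $P=\infty$ it is the translation group. We have shown that $FT_PF^{-1}=T_{F(P)}$ for every $P$. These subgroups generate $\mathrm{PSL}(2,Q)=\PGL(2,Q)$, so $F$ normalizes $\PGL(2,Q)$. We may assume that $F$ fixes $0,1,\infty$. Then $F$ is additive and normalizes the group $\{x\mapsto ax\}$, whence $F(ax)=F(a)F(x)$. So $F$ is a field automorphism.

\emph{Case $r=2$.} Since $\PGaL(2,4)$ is the symmetric group on five points, we may assume $Q\ge8$. Embed $\PG(1,Q)\times\PG(1,Q)$ as a hyperbolic quadric $\mathcal H$ in $\PG(3,Q)$. A plane section of $\mathcal H$ is either the graph of a projectivity or a pair of generators. So the graph $\cK'$ of $F$ is an arc. By Lemma~\ref{lemarc}, some projectivity $\tau$ of $\PG(3,Q)$ carries $\cK'$ to the graph $\cK''$ of $x\mapsto x^{2^k}$.

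Call a line through $P\in\cK'$ \emph{special} if every plane through it contains at most one further point of $\cK'$. The two generators through $P$ are special, and there is no third special line through $P$. Indeed, projection from $P$ gives a plane set of $Q$ points, each on exactly two tangents. Three special lines would give three further points lying on no secant. Each of the $Q$ points would then lie on a line joining two of these three points. Such a line contains at most one of the $Q$ points, so $Q\le3$, a contradiction.

Therefore $\mathcal H$ is the union of the special lines of $\cK'$, and likewise of $\cK''$. So $\tau$ preserves $\mathcal H$ and acts on it by two projectivities, possibly followed by the exchange of the factors. It follows that $F\in\PGaL(2,Q)$.
\end{proof}

\subsection{The Classification of Binary Codes}

Choose $\xi\in\Fq\setminus\FQ$ and identify $\PG(1,Q)$ with $S$ by $x\mapsto(x+\bar\xi)/(x+\xi)$. Then $\PGL(2,Q)$ becomes the group of maps
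\[
\Phi_{a,b}(w)=\frac{aw+b}{\bar bw+\bar a},\qquad a\bar a\ne b\bar b,
\]
which are all the fractional linear transformations over $\Fq$ preserving $S$. The elements of $\PGaL(2,Q)$ with field automorphism $x\mapsto x^{2^k}$ become the maps $w\mapsto\Phi_{a,b}(w^{2^k})$.

If $g_2=1$, put $w=u^B$ and $e\equiv AB^{-1}\pmod{Q+1}$. For $a\bar a\ne b\bar b$, Equation (\ref{eqNiho}) then reads
\begin{equation}\label{eqFLT}
w^e=\Phi_{a,b}(w).
\end{equation}
We need one more observation about a pencil of planes.

\begin{lemma}\label{lempencil}
Suppose $\delta=4$. The $Q+1$ planes with $a,b\in\FQ$ all contain the point $1$. Every point $u\ne1$ of $\cK$ lies in exactly one of them, and this plane also contains $u^{-1}\ne u$.
\end{lemma}
\begin{proof}
For these planes, (\ref{eqNiho}) becomes $b(u^{A+B}+1)+a(u^A+u^B)=0$. Its set of roots contains $1$ and is closed under inversion. By (\ref{eqAB}) and nondegeneracy, the coefficients of $a$ and $b$ vanish simultaneously only for $u=1$.
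\end{proof}

\begin{theorem}\label{thmbinary}
Let $p=2$, $m\ge1$ and $t\ge2$, and let $\cC$ be nondegenerate. Then $\cC$ has at most four nonzero weights if and only if $t=2$ and
\begin{equation}\label{eqbinary}
s_1+s_2-1\equiv2^k(s_2-s_1)\pmod{2^m+1}
\end{equation}
for some $k\ge0$. If $m\mid k$, then $\cC$ has dimension $3m$ and three nonzero weights. If $m\nmid k$, then $\cC$ is a $[2^n-1,4m,2^{m-1}(2^m-r)]$ code with $r=2^{(k,m)}$, and its weight distribution is given by Table~\ref{table1}.
\end{theorem}
\begin{proof}
Note that $2^m\equiv-1$ and that $2$ has order $2m$ modulo $Q+1$. By (\ref{eqAB}), a code with $t=2$ has $\delta=3$ exactly when $A\equiv\pm B$.

Suppose first that $t=2$ and (\ref{eqbinary}) holds. Then $g_1=g_2$, so both equal $1$. If $m\mid k$, then $\delta=3$ and (\ref{eqNiho}) reduces to an equation of degree at most $2$ in $w=u^B$. By Lemma~\ref{lemflat} the intersection numbers are $0,1,2$. If $m\nmid k$, then $\delta=4$. By (\ref{eqfactor}), a plane with $a\bar a=b\bar b$ contains at most two points of $\cK$. For any other plane, the solutions of (\ref{eqFLT}) are the fixed points of a semilinear map with field automorphism $x\mapsto x^{2^k}$. If there are three of them, the map is conjugate to this automorphism, and so it has exactly $2^{(k,m)}+1$ fixed points. Lemma~\ref{lemdist} gives the distribution.

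Conversely, suppose that $\cC$ has at most four nonzero weights. By Lemma~\ref{lemflat} we have $t=2$. If $\delta=3$, then (\ref{eqbinary}) holds with $k=0$ or $k=m$. So let $\delta=4$. Since $Q+1$ is odd, Lemma~\ref{lemred} shows that $g_1=g_2=1$ and that the intersection numbers are $0,1,2,r+1$ with $2\le r<Q$.

A plane of the pencil in Lemma~\ref{lempencil} that contains a point $u\ne1$ contains at least three points of $\cK$, and hence exactly $r+1$. Thus $S\setminus\{1\}$ is partitioned into sets of size $r$, and $r$ is a power of $2$. By (\ref{eqFLT}), the permutation $w\mapsto w^e$ of $S$ satisfies the hypothesis of Theorem~\ref{thmperm}. Hence $w^e=\Phi_{a,b}(w^{2^k})$ for some $a,b,k$, that is,
\[
\bar bw^{e+2^k}+\bar aw^e+aw^{2^k}+b=0\qquad\text{for all } w\in S.
\]
Distinct characters of $S$ are linearly independent, so two of the exponents $e+2^k,e,2^k,0$ are congruent modulo $Q+1$. As $e$ and $2^k$ are units, we get $e\equiv\pm2^k$. Since $-2^k\equiv2^{k+m}$, this is (\ref{eqbinary}).
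\end{proof}

\begin{remark}
The binary four-weight class of \cite{LFG} has $A=2^kB$, under the assumption that $m\equiv-1\pmod k$ or $(k,2m)=1$. Either assumption gives $r=2$. The case $m\mid k$ of Theorem~\ref{thmbinary} is the three-weight class of \cite{LFG}.
\end{remark}

\begin{example}
Let $m=4$. The powers of $2$ modulo $17$ are the nonzero squares. So a nondegenerate code with $t=2$ has at most four nonzero weights exactly when $AB$ is a square modulo $17$. For $(s_1,s_2)=(2,3)$ we have $k=2$ and $r=4$. This gives a $[255,16,96]$ code with weight enumerator
\[
1+1020x^{96}+24480x^{120}+15555x^{128}+24480x^{136}.
\]
For $(s_1,s_2)=(3,4)$ we have $AB=6$, so the code has at least five nonzero weights.
\end{example}

\subsection{Four-Valued Cross Correlation}

For $(d,q-1)=1$, the cross correlation between a binary $m$-sequence of period $q-1$ and its $d$-decimation is
\[
C_d(\tau)=\sum_{x\in\Fq^*}(-1)^{\Tr_n(\theta^\tau x+x^d)},\qquad 0\le\tau\le q-2.
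\]
We can now prove the conjecture of \cite{DFHR}.

\begin{theorem}\label{thmconj}
Let $d=s(2^m-1)+1$ be coprime to $2^{2m}-1$. Then $C_d$ takes exactly four values if and only if $s$ satisfies (\ref{eqDFHR}) for some positive integer $k$.
\end{theorem}
\begin{proof}
If $s\equiv0$ or $1\pmod{Q+1}$, then $C_d$ is two-valued and (\ref{eqDFHR}) fails. Otherwise $Q\ge4$, and we take $d_1=1$ and $d_2=d$. Then $\delta=4$, $A=s-1$ and $B=s$. By Lemma~\ref{lemNiho}, if the plane with coefficients $(a,b)$ contains $N$ points of $\cK$, then
\[
\sum_{x\in\Fq}(-1)^{\Tr_n(ax+bx^d)}=(N-1)Q.
\]
Since $x\mapsto x^d$ is a permutation, the values of this sum for $ab\ne0$ are the values of $C_d+1$, and the planes with $ab=0$ have $N=1$.

The value $N=1$ also occurs with $ab\ne0$, as is known from \cite{HLR}. Indeed, at least $Q/2+1\ge3$ of the planes in Lemma~\ref{lempencil} have $N=1$, and only two planes of that pencil have $ab=0$. Hence the number of values of $C_d$ equals the number of nonzero weights of $\cC$.

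By Theorem~\ref{thmbinary}, this number is four if and only if $s\equiv2^k(s-1)\pmod{Q+1}$ for some positive $k$ with $m\nmid k$. Condition (\ref{eqDFHR}) gives $s\equiv\mp2^k(s-1)$ with $m\nmid k$, so it is sufficient. Conversely, let $s(2^k-1)\equiv2^k$. Then $2^k-1$ is a unit modulo $Q+1$. So is $2^k+1\equiv(2s-1)(2^k-1)$, because $2s-1\equiv-d$. Thus $(2^{2k}-1,2^m+1)=1$, which is equivalent to $v_2(k)<v_2(m)$.
\end{proof}

\section{Nonbinary Cyclic Codes With Niho Exponents}\label{sec4}

In this section $p$ is odd. A parity argument forces $r=2$, so Segre's theorem suffices. For $d_1=1$, the next result can also be deduced from \cite[Theorem 1]{CL}. The additional decimation $((Q+1)/2)^2$ listed there does not give a four-weight code when $Q>5$, because of the codewords with $a=0$.

\begin{theorem}\label{thmpary}
Let $p$ be odd, $m\ge1$ and $t\ge2$, and let $\cC$ be nondegenerate. Then $\cC$ has at most four nonzero weights if and only if $t=2$ and
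\begin{equation}\label{eqpary}
A\equiv\pm2B\quad\text{or}\quad B\equiv\pm2A\pmod{p^m+1}.
\end{equation}
In this case $\cC$ is a $[p^n-1,4m,(p^m-p^{m-1})(p^m-2)]$ code, and its weight distribution is given by Table~\ref{table1} with $r=2$.
\end{theorem}
\begin{proof}
If $t=2$ and $A\equiv\pm2B$, then $g_2=1$ and (\ref{eqNiho}) reduces to a nonzero equation of degree at most $3$ in $u^B$. So Lemma~\ref{lemdist} applies with $r=2$. The case $B\equiv\pm2A$ is symmetric.

Conversely, suppose that $\cC$ has at most four nonzero weights. Then $t=2$ and $\delta=4$. Since $A+B$ is odd and $Q+1$ is even, one of $g_1,g_2$ is even. By Lemma~\ref{lemred}, $\cK$ is an arc, and by symmetry we may suppose $g_1=2$ and $g_2=1$. Put $e\equiv AB^{-1}$, so that $(e,Q+1)=2$. We must show $e\equiv\pm2$. This is clear for $Q\le5$, so let $Q\ge7$.

By Lemma~\ref{lemarc}, $\cK$ lies on three linearly independent quadrics. By Lemma~\ref{lemNiho}, so does $\{(1,w,w^e,w^{e+1})\mid w\in S\}$. The ten quadratic monomials in these coordinates therefore span a space of functions on $S$ of dimension at most $7$. They are the characters $w^{e+1+i}$ with
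\[
i\in\{0,\pm e\}\cup\{\pm1\}\cup\{\pm(e+1)\}\cup\{\pm(e-1)\}.
\]
As $Q+1\ge8$, we have $2e\not\equiv0$, so the first set consists of three even residues. If $e\not\equiv\pm2$, the other three are pairwise disjoint sets of odd residues. The last two cannot both be singletons, since $4\not\equiv0$. This gives at least $3+2+3=8$ distinct characters, a contradiction.
\end{proof}

Up to equivalence and the order of the exponents, (\ref{eqpary}) describes the nonbinary class of \cite{LFG}, in which $A=2B$.

\begin{remark}\label{remdeg}
Nondegeneracy cannot be dropped from Theorem~\ref{thmpary}. Let $m=1$, $p\equiv13\pmod{28}$ and $l=(p+1)/14$, and take $2s_1-1=3l$ and $2s_2-1=5l$. Then $(A,B)=(4l,l)$ violates (\ref{eqpary}). The weights are still determined by the number of roots of (\ref{eqNiho}), which becomes $\bar bw^5+\bar aw^4+aw+b=0$ with $w=u^l$ and $w^{14}=1$.

The determinant with rows $(1,w_i,w_i^4,w_i^5)$, $1\le i\le 4$, is the Vandermonde determinant times $\sigma_2^2-\sigma_1\sigma_3$, where the $\sigma_j$ are the elementary symmetric functions of the $w_i$. For complex $14$th roots of unity this factor is nonzero: modulo the prime above $7$ each $w_i$ is $\pm1$, and the factor is $20$ or $4$. So for all but finitely many $p$ the equation has at most three roots $w$, and the code has at most four nonzero weights.
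\end{remark}

\section{Conclusion}\label{sec5}

We have determined the nondegenerate cyclic codes with Niho exponents and at most four nonzero weights in every characteristic. The binary case proves the conjecture of Dobbertin, Felke, Helleseth and Rosendahl. Together with \cite{CL}, it completes the list of Niho-type decimations that give four-valued cross correlation between two $m$-sequences of the same period. We have not classified the degenerate codes. They correspond to orbits of proper subgroups of $S$, and Remark~\ref{remdeg} shows that short orbits give further examples.

\section*{Appendix}

We prove Lemma~\ref{lemplane} by constructing a polynomial vector field of low degree that is tangent to all lines dual to $\cP$, that is, a logarithmic derivation in the sense of Saito \cite{Sai}. The construction uses interpolation with multiplicities. This is a standard form of the polynomial method, which has recently given incidence bounds in positive characteristic \cite{Lew,MX}. Extracting $p$-th roots from a polynomial whose derivative has too many zeros is an idea from R\'edei's theory of lacunary polynomials \cite{Red}.

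\begin{proof}[Proof of Lemma~\ref{lemplane}]
We will use the relations
\[
Q=(r-1)h+1,\qquad h=rc+1,\qquad Q/r=(r-1)c+1,\qquad h/2<Q/r\le h,
\]
and the fact that $Q/r\ge4$ is a power of $2$.

Let $X=(x_1,x_2,x_3)$ be coordinates in the dual plane. Represent each $P\in\cP$ by a vector, and let $L_P$ be the line $P\cdot X=0$. The $r$-secants of $\cP$ correspond to points of the dual plane, which we call \emph{nodes}. Each node lies on $r$ of the lines $L_P$, each $L_P$ contains $h$ nodes, and there are $Qh/r$ nodes in all.

All forms have coefficients in $\FQ$. A form \emph{vanishes on} $L_P$ if it is divisible by $P\cdot X$. A \emph{triple} is a vector of three forms of the same degree. The \emph{order} of a form at a point is its multiplicity there, and the order of a triple is the least order of its components. If a triple does not vanish on $L_P$, then the sum of its orders at the nodes of $L_P$ is at most its degree.

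For $s$ a power of $2$, the superscript $(s)$ denotes the entrywise $s$-th power. For constant vectors and matrices, $(1/s)$ denotes the inverse operation. A triple $W$ has \emph{level} $s$ if $P^{(1/s)}\cdot W$ vanishes on $L_P$ for every $P\in\cP$. Thus $W^{(2)}$ has level $s$ if and only if $W$ has level $2s$, and $X^{(Q/s)}$ has level $s$ for $s\le Q$.

Under a change of coordinates $X=MX'$, we replace $P$ by $M^{T}P$ and a triple $W$ considered at level $s$ by $(M^{(1/s)})^{-1}W(MX')$. This preserves $P^{(1/s)}\cdot W$, is compatible with squaring, and takes $X^{(Q/s)}$ to $X'^{(Q/s)}$. Cross products and determinants of triples of the same level change only by invertible constant matrices and nonzero scalars. For each node $\pi$ we fix \emph{adapted coordinates}, in which $\pi=(0,0,1)$. The $r$ points $P$ with $\pi\in L_P$ then have the form $(p_1,p_2,0)$.

\smallskip
\emph{Step 1: Two observations.}
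Every form $G$ of even degree $2f+2$ can be written uniquely as
\[
G=G_0^2+x_2x_3U_1^2+x_3x_1U_2^2+x_1x_2U_3^2,
\]
where $U_G=(U_1,U_2,U_3)$ is a triple of degree $f$. We have
\begin{equation}\label{eqgrad}
\nabla G=X\times U_G^{(2)}.
\end{equation}
The restriction of $G$ to $L_P$ is a square exactly when its partial derivatives are zero, that is, when $P\times\nabla G$ vanishes on $L_P$. On that line, $P\times\nabla G=(P\cdot U_G^{(2)})X$. This proves the first observation.
\begin{enumerate}
\item[(a)] The form $G$ is a square if and only if $U_G=0$. It restricts to a square on every $L_P$ if and only if $U_G$ has level $2$.
\item[(b)] Suppose that $P^{(1/2)}\cdot U$ vanishes on $L_P$ for $j$ of the lines through a node $\pi$. Then, in adapted coordinates, $U_1$ and $U_2$ have order at least $(j-1)/2$ at $\pi$.
\end{enumerate}
To see (b), note that $(x_2,x_1)$ is proportional to $(p_1,p_2)$ on such a line. So $x_2U_1^2+x_1U_2^2$ vanishes on $j$ lines through $\pi$ and has order at least $j$. Its two summands have no monomial in common, so each has order at least $j$.

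\smallskip
\emph{Step 2: A triple of level $2$ and low degree.}
Put $\mu=r/4$ and consider the triples of degree $\mu h-1$. At each node, require that the first two components in adapted coordinates have order at least $\mu$. This imposes $\mu(\mu+1)$ homogeneous linear conditions per node. The number of coefficients exceeds the number of conditions by
\[
3\binom{\mu h+1}{2}-\mu(\mu+1)\frac{Qh}{r}
=\frac h4\bigl((2\mu-1)(\mu-1)h+5\mu-1\bigr)>0,
\]
so there is a nonzero solution $U$. The form $P^{(1/2)}\cdot U$ has degree $\mu h-1$ and has order at least $\mu$ at $h$ points of $L_P$. Hence it vanishes on $L_P$, and $U$ has level $2$.

From now on, $U$ is a nonzero triple of level $2$ whose degree $f$ is as small as possible. Thus
\begin{equation}\label{eqdeg}
f<rh/4.
\end{equation}
The components of $U$ have no common factor. Indeed, suppose $U=g\tilde U$ with $g$ irreducible. Then $P^{(1/2)}\cdot\tilde U$ vanishes on $L_P$ for all $P$ with at most one exception. By (b), at every node the first two components of $\tilde U$ have order at least $r/2-1\ge\mu$. The argument above shows that $\tilde U$ has level $2$, contrary to minimality.

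\smallskip
\emph{Step 3: Extraction of roots.}
We claim that $U=V^{(r/2)}$ for some triple $V$. Suppose that $U=W^{(s)}$, where $s\le r/4$ is a power of $2$; this holds for $s=1$. It is enough to show that the components of $W$ are squares.

Let $G=W_iW_j$ be the product of two components. Fix $P$, and write the restriction of $G$ to $L_P$ as $G_0^2+y_1y_2G_1^2$, where $y_1,y_2$ are coordinates on $L_P$. Let $\pi$ be a node of $L_P$, defined on $L_P$ by a linear form $\lambda_\pi$. By (b), in adapted coordinates the first two components of $W$ have order at least $r/(2s)$ at $\pi$. Now $G$ is a quadratic form in the three adapted components of $W$. So it is the sum of a square and a form of order at least $r/(2s)$ at $\pi$. The restriction of the latter form is divisible by $(\lambda_\pi^{r/(4s)})^2$, and therefore $\lambda_\pi^{r/(4s)}$ divides $G_1$.

This holds at all $h$ nodes of $L_P$, whereas $G_1$ has degree $f/s-1<rh/(4s)$ by (\ref{eqdeg}). So $G_1=0$. By (a), the triple $U_G$ has level $2$. Its degree is $f/s-1<f$, so $U_G=0$ and $G$ is a square. Thus all products $W_iW_j$ are squares. Since the components of $W$ have no common factor, every irreducible factor of a nonzero $W_i$ occurs to an even power. This proves the claim.

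The triple $V$ has level $r$, its components have no common factor, and its degree is
\[
\kappa=2f/r<h/2.
\]

\smallskip
\emph{Step 4: Regular nodes.}
By (b), in adapted coordinates $V_1$ and $V_2$ vanish at the node $\pi$. Call $\pi$ \emph{irregular} if both have order at least $2$, and \emph{regular} otherwise.

Let $\pi$ be regular. Setting $x_3=1$, the linear parts of $V_1,V_2$ define a nonzero linear map $J$ of $\FQ^2$. Since $V$ has level $r$, for each of the $r$ points $P=(p_1,p_2,0)$ the map $J$ sends $(p_2,p_1)$ to a multiple of $(p_2,p_1)^{(1/r)}$. At most one of these $r$ vectors lies in the kernel, and the images of the others are pairwise independent. So $J$ is invertible. Consequently, the map $P\mapsto P^{(1/r)}$ agrees with a projectivity on these $r$ points. All their cross-ratios are therefore fixed by $z\mapsto z^r$, and the points lie in an $\Fr$-subline.

It remains to show that each $L_P$ has at most $(c-1)/2$ irregular nodes.

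\smallskip
\emph{Step 5: Two cross products.}
Put
\[
Y=V\times X^{(Q/r)},\qquad Z=X\times V^{(r)}.
\]
Neither vanishes on any $L_P$. To see this, choose coordinates with $P=(1,0,0)$. On $L_P$ the component $V_1$ is zero, so $V_2$ and $V_3$ are not both zero there. The first components of $Y$ and $Z$ are $x_3^{Q/r}V_2+x_2^{Q/r}V_3$ and $x_3V_2^r+x_2V_3^r$. In each expression the two summands have no common monomial: in the first because $\kappa<Q/r$, and in the second by the parity of the exponents.

In adapted coordinates, $Y$ has order at least $2$ at an irregular node. Since $\deg Y=\kappa+Q/r<2h$, \emph{every $L_P$ contains a regular node}.

Next,
\[
Z=(x_2V_3^r+x_3V_2^r,\ x_1V_3^r+x_3V_1^r,\ x_1V_2^r+x_2V_1^r).
\]
Reading this in adapted coordinates, we see that $Z$ vanishes at every node $\pi$. Its order is exactly $1$ if $V(\pi)\ne0$, and at least $r+1$ if $\pi$ is irregular and $V(\pi)=0$. Put $\nu=\kappa-c$, so that $\deg Z=r\kappa+1=h+r\nu$. It follows that $\nu\ge0$, and that \emph{each $L_P$ has at most $\nu$ irregular nodes with $V(\pi)=0$}.

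\smallskip
\emph{Step 6: The remaining irregular nodes.}
Consider the form
\[
G=x_1^{Q/r}V_2V_3+x_2^{Q/r}V_3V_1+x_3^{Q/r}V_1V_2.
\]
Its derivative in the direction of a constant vector $v$ is
\begin{equation}\label{eqdet}
\partial_vG=\det(X^{(Q/r)},V,\partial_vV).
\end{equation}
If $P\cdot v=0$, all three columns are orthogonal to $P^{(1/r)}$ on $L_P$. So $G$ restricts to a square on each $L_P$. By (a), the triple $U'=U_G$ has level $2$. Its degree is $f'=\kappa+Q/(2r)-1$.

By (\ref{eqdet}), the order of $\nabla G$ at a node can be computed in adapted coordinates. There the determinant is $x_3^{Q/r}\partial_v(V_1V_2)$ plus terms of order at least $Q/r\ge4$. At a regular node, the quadratic part of $V_1V_2$ has $x_1x_2$-coefficient $\det J\ne0$. Hence \emph{$\nabla G$ has order $1$ at regular nodes and order at least $3$ at irregular nodes}.

As regular nodes exist, $U'\ne0$. By minimality $f\le f'$, so
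\[
\kappa\le(r/2-1)\kappa\le Q/(2r)-1,\qquad f'\le Q/r-2.
\]
The form $\det(X,U^{(2)},U'^{(2)})$ vanishes on all $Q$ lines $L_P$, because there its columns are orthogonal to $P$. Its degree is at most $1+4f'<Q$, so it is zero. This form equals $X\cdot(U\times U')^{(2)}$, and $x_1,x_2,x_3$ are linearly independent over the ring of squares. Thus $U\times U'=0$. Since the components of $U$ have no common factor, $U'=\gamma U$ for a form $\gamma$ with
\[
\deg\gamma=f'-f=\frac{Q}{2r}-1-\Bigl(\frac r2-1\Bigr)\kappa=\frac{c-1}{2}-\Bigl(\frac r2-1\Bigr)\nu.
\]
By (\ref{eqgrad}), we have $\nabla G=\gamma^2Z$.

Now compare orders. The form $\gamma$ is nonzero at every regular node, so it does not vanish on $L_P$. On the other hand, $\gamma$ is zero at every irregular node with $V(\pi)\ne0$. So $L_P$ has at most $\deg\gamma$ such nodes. Together with Step~5, the number of irregular nodes on $L_P$ is at most
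\[
\nu+\deg\gamma=\frac{c-1}{2}-\Bigl(\frac r2-2\Bigr)\nu\le\frac{c-1}{2}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB}
R.~C. Bose and R.~C. Burton, ``A characterization of flat spaces in a finite geometry and the uniqueness of the Hamming and the MacDonald codes,'' \emph{J. Combin. Theory}, vol.~1, pp. 96--104, 1966.

\bibitem{CG}
L.~R.~A. Casse and D.~G. Glynn, ``The solution to Beniamino Segre's problem $I_{r,q}$, $r=3$, $q=2^h$,'' \emph{Geom. Dedicata}, vol.~13, pp. 157--163, 1982.

\bibitem{C}
P.~Charpin, ``Cyclic codes with few weights and Niho exponents,'' \emph{J. Combin. Theory Ser. A}, vol. 108, no.~2, pp. 247--259, 2004.

\bibitem{CHW}
B.~Chen, J.~Huang, and H.~Wu, ``Regular cyclic $(q+1)$-arcs in $\PG(3,2^m)$: spectral rigidity, descent, and an MDS criterion,'' arXiv:2512.19371, 2025.

\bibitem{CL}
Y.~Cui and J.~Luo, ``All nonbinary Niho-type sequences with four-valued cross correlation,'' arXiv:2612.47994, 2026.

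\bibitem{Del}
P.~Delsarte, ``On subfield subcodes of modified Reed-Solomon codes,'' \emph{IEEE Trans. Inform. Theory}, vol.~21, no.~5, pp. 575--576, 1975.

\bibitem{DFHR}
H.~Dobbertin, P.~Felke, T.~Helleseth, and P.~Rosendahl, ``Niho type cross-correlation functions via Dickson polynomials and Kloosterman sums,'' \emph{IEEE Trans. Inform. Theory}, vol.~52, no.~2, pp. 613--627, 2006.

\bibitem{HLR}
T.~Helleseth, J.~Lahtonen, and P.~Rosendahl, ``On Niho type cross-correlation functions of $m$-sequences,'' \emph{Finite Fields Appl.}, vol.~13, pp. 305--317, 2007.

\bibitem{HL}
T.~Helleseth and C.~Li, ``An updated review on crosscorrelation of $m$-sequences,'' arXiv:2407.16072, 2024.

\bibitem{Lew}
M.~Lewko, ``A Szemer\'edi--Trotter theorem in arbitrary fields,'' arXiv:2609.27023, 2026.

\bibitem{LFG}
S.~Li, T.~Feng, and G.~Ge, ``On the weight distribution of cyclic codes with Niho exponents,'' \emph{IEEE Trans. Inform. Theory}, vol.~60, no.~7, pp. 3903--3912, 2014; arXiv:1401.1887.

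\bibitem{MX}
C.~Miao and R.~Xie, ``The Szemer\'edi--Trotter estimate in finite field with its applications,'' arXiv:2609.35190, 2026.

\bibitem{Niho}
Y.~Niho, ``Multi-valued cross-correlation functions between two maximal linear recursive sequences,'' Ph.D. dissertation, Univ. Southern Calif., Los Angeles, 1972.

\bibitem{RR}
K.~Ranto and P.~Rosendahl, ``On four-valued Niho-type cross-correlation functions of $m$-sequences,'' \emph{IEEE Trans. Inform. Theory}, vol.~52, no.~12, pp. 5533--5536, 2006.

\bibitem{Red}
L.~R\'edei, \emph{Lacunary Polynomials over Finite Fields}. Amsterdam: North-Holland, 1973.

\bibitem{Sai}
K.~Saito, ``Theory of logarithmic differential forms and logarithmic vector fields,'' \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.}, vol.~27, pp. 265--291, 1980.

\bibitem{Seg}
B.~Segre, ``Curve razionali normali e $k$-archi negli spazi finiti,'' \emph{Ann. Mat. Pura Appl.}, vol.~39, pp. 357--379, 1955.

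\bibitem{XL}
M.~Xiong and N.~Li, ``Optimal cyclic codes with generalized Niho type zeroes and the weight distribution,'' arXiv:1502.04244, 2015.

\bibitem{XLZD}
M.~Xiong, N.~Li, Z.~Zhou, and C.~Ding, ``Weight distribution of cyclic codes with arbitrary number of generalized Niho type zeroes with corrigendum,'' arXiv:1806.07579, 2018.

\bibitem{XY}
M.~Xiong and H.~Yan, ``The cross-correlation distribution of the Niho-type decimation $d=4(2^m-1)+1$,'' arXiv:2609.04683, 2026.

\end{thebibliography}
\end{document}
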